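# Every totally balanced game is the game of an exchange economy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Billera and Bixby (1973–74) that every totally balanced game without side payments arises from a pure exchange economy with finitely many commodities and continuous concave utilities. The economy can be chosen so that its competitive payoffs form exactly the inner core of the game. For $n$ players, the number of commodities needed in the worst case is $2^{\Theta(n)}$. For a single Pareto surface it is $\Theta(n^2)$.

## 1. The problem and the results

### Games and markets

Let $N$ be a set of $n\ge2$ players. A coalition is a nonempty set $S\subseteq N$, with incidence vector $\chi_S$. We regard $\mathbb R^S$ as a coordinate subspace of $\mathbb R^N$ and write $a(S)=\sum_{i\in S}a_i$.

A **game** assigns to each coalition a set $V(S)=C_S-\mathbb R^S_+$, where $C_S\subset\mathbb R^S$ is nonempty, compact and convex. It is **totally balanced** if
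$$\sum_S\gamma_SV(S)\subseteq V(M)\tag{1}$$
for every coalition $M$ and all weights $\gamma_S\ge0$ with $\sum_S\gamma_S\chi_S=\chi_M$.

An **exchange market** with $m$ commodities gives each player an endowment $\omega^i\in\mathbb R^m_+$ and a real-valued, continuous, concave utility $u_i$. The utility is defined on $\mathbb R^m_+$, or at least on the box $[0,\Omega]$, where $\Omega=\sum_i\omega^i$. An **$S$-allocation** is a family of bundles $y^i\ge0$, $i\in S$, with $\sum_{i\in S}y^i=\sum_{i\in S}\omega^i$. The game of the market is
$$W(S)=\{x\in\mathbb R^S:\text{ some $S$-allocation has }u_i(y^i)\ge x_i\text{ for all }i\in S\}.$$

Shapley and Shubik [14] proved that, with transferable utility (TU), market games and totally balanced games coincide. Billera and Bixby [3, 4] proposed the analogue without side payments.

**Conjecture (Billera–Bixby).** A game is the game of an exchange market if and only if it is totally balanced.

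### Previous results

- Billera and Bixby [3] proved necessity. They proved sufficiency when every $V(S)$ is a polyhedron.
- Mas-Colell [12] proved sufficiency for games that are totally balanced "with slack", a dense subclass.
- All totally balanced games are representable in wider classes of economies that allow production [1, 4]; see also [8]. In that setting Qin [13] realized the inner core as the set of competitive payoffs, and Brangewitz and Gamp [6] refined his result.
- For TU games, $n-1$ commodities besides money suffice, and this is sharp (Hart [7]).

To my knowledge, the pure exchange conjecture has remained open.

Billera and Bixby [2] also defined the **complexity** of a set $C-\mathbb R^N_+$, with $C$ nonempty, compact and convex. It is the least number of commodities in an exchange market whose set $W(N)$ equals the given set. Let $c(n)$ be the largest complexity for $n$ players. They proved $c(n)\le n(n-1)$. Kalai and Smorodinsky [9] obtained $n\le c(n)\le n^2-3n+3$ for $n\ge3$. Billera and Weber [5] showed that a *dense family* of sets has complexity at most $n(n-1)/2$.

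### New results

The **inner core** of $V$ consists of those $x\in V(N)$ for which there is a strictly positive $\mu\in\mathbb R^N$ with $\sum_{i\in S}\mu_ix_i\ge\mu\cdot z$ for all $S$ and all $z\in V(S)$.

A **competitive payoff** is a vector $(u_i(y^i))_{i\in N}$, where $(y^i)$ is an $N$-allocation and, for some price vector $P$, each $y^i$ maximizes $u_i$ on $\{y\ge0:P\cdot y\le P\cdot\omega^i\}$.

Irreducible min-balanced systems, introduced by Kroupa and Studený [11], are recalled in Section 2.

**Theorem 1.** For a game $V$ the following are equivalent.

- **(a)** $V$ is the game of an exchange market.
- **(b)** $V$ is totally balanced.
- **(c)** Inclusion (1) holds for every nontrivial irreducible min-balanced system.

No system can be omitted from (c). When the conditions hold, the market can be chosen with fewer than $n(n+1)2^{n-1}$ commodities and with nondecreasing Lipschitz utilities on $\mathbb R^m_+$, in such a way that its set of competitive payoffs is the inner core of $V$.

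Exponentially many commodities are necessary, even for approximate representation.

**Theorem 2.** Let $n\ge7$ and $\varepsilon=1/n^2$. There is a polyhedral totally balanced game $V$, with $C_S\subseteq[0,1]^S$, such that every exchange market whose game $W$ satisfies
$$V(S)-\varepsilon\chi_S\subseteq W(S)\subseteq V(S)+\varepsilon\chi_S\quad\text{for all }S$$
has at least $3^{\lfloor(n-1)/3\rfloor}$ commodities.

The last theorem raises the lower bound for $c(n)$ from linear to quadratic. It also extends the Billera–Weber upper bound from a dense family to all sets.

**Theorem 3.** For $n\ge4$, we have $\lfloor n^2/3\rfloor\le c(n)\le n(n-1)/2$.

### Method

Kroupa and Studený describe the cone of totally balanced TU games from the outside, through its dual cone and its facets. That description gives condition (c) and its irredundancy. To build the market, we take core allocations of the subgames of all weighted TU games of $V$ at once, using Shapley's device of utility weights. This describes $V$ by a family of linear inequalities.

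We then attach a price vector to each inequality and define utilities as lower envelopes of affine functions, in the spirit of the min-representation of Kalai and Zemel [10]. The difficulty is that a player's weight can be arbitrarily small, which can drive the envelope to $-\infty$. The new step is a choice of commodities for which everything a player uses has a price bounded by a fixed multiple of that player's weight.

## 2. The outer description of a game

A family $\mathcal B$ of coalitions with union $M$ is **min-balanced** if its incidence vectors are linearly independent and $\chi_M=\sum_{S\in\mathcal B}\gamma_S\chi_S$ with all $\gamma_S>0$. It is **nontrivial** if $|\mathcal B|\ge2$. It is **reducible** if there are $A\subsetneq M$ and $B\in\mathcal B$ with $B\subsetneq A$ such that
$$\chi_A\in\operatorname{cone}\{\chi_S:S\in\mathcal B,\ S\subsetneq A\},\qquad 
\chi_M\in\operatorname{cone}\{\chi_T:T\in\{A\}\cup(\mathcal B\setminus\{B\})\}.$$
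Otherwise it is **irreducible**.

A TU game $v$ is totally balanced if for every $S$ there is $a\in\mathbb R^S$ with $a(S)=v(S)$ and $a(T)\ge v(T)$ for all $T\subseteq S$.

**Facet theorem (Kroupa–Studený [11, Section 5]).** Totally balanced TU games form a full-dimensional polyhedral cone in the space of TU games. Its facets correspond bijectively to the nontrivial irreducible min-balanced systems, through the inequalities $\sum_{S\in\mathcal B}\gamma_Sv(S)\le v(M)$.

Apart from standard convex analysis, this is the only result we use without proof. For (b)⇒(a) alone, the Bondareva–Shapley theorem could replace it.

For a game $V$ and $\mu\in\mathbb R^N_+$, put $v_\mu(S)=\max_{x\in V(S)}\mu\cdot x$. Separation gives
$$V(S)=\{x\in\mathbb R^S:\mu\cdot x\le v_\mu(S)\text{ for all }\mu\ge0\}.\tag{2}$$
Define
$$K=\{(\mu,a)\in(0,\infty)^N\times\mathbb R^N:\ a(S)\ge v_\mu(S)\text{ for all }S\}.$$

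**Lemma 4.** If $V$ satisfies (c), then for every $S$,
$$V(S)=\{x\in\mathbb R^S:\mu\cdot x\le a(S)\text{ for all }(\mu,a)\in K\}.$$

*Proof.* The inclusion $\subseteq$ holds by definition.

Fix a strictly positive $\mu$. Maximizing $\mu\cdot x$ on both sides of the inclusions in (c) shows that $v_\mu$ satisfies all the facet inequalities. Hence $v_\mu$ is totally balanced. Choose $(a_i)_{i\in S}$ with $a(S)=v_\mu(S)$ and $a(T)\ge v_\mu(T)$ for $T\subseteq S$. Taking the coordinates outside $S$ sufficiently large gives $(\mu,a)\in K$.

Thus any $x$ in the right-hand side satisfies $\mu\cdot x\le v_\mu(S)$ for all strictly positive $\mu$, and by continuity for all $\mu\ge0$. Now apply (2). ∎

## 3. Proof of Theorem 1

### 3.1 Necessity and irredundancy

The implication (a)⇒(b) is from [3]. Suppose $x^S\in V(S)$ is attained by an $S$-allocation $(y^{S,i})$. Then $y^i=\sum_{S\ni i}\gamma_Sy^{S,i}$ defines an $M$-allocation, which attains $\sum_S\gamma_Sx^S$ by concavity. The implication (b)⇒(c) is immediate.

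Fix a system $\mathcal B$ occurring in (c). By the facet theorem, some TU game $v$ violates its inequality and satisfies all the other facet inequalities. Put
$$C_S=\{x\in\mathbb R^S:x(S)=v(S),\ x_i\ge-b\text{ for }i\in S\},$$
with $b$ large enough that these sets are nonempty. For any min-balanced system, a point of $\sum_S\gamma_SC_S$ has coordinates at least $-b$ on $M$ and coordinate sum $\sum_S\gamma_Sv(S)$. It therefore lies in $V(M)$ exactly when that sum is at most $v(M)$. So this game satisfies every inclusion in (c) except the one for $\mathcal B$.

For the rest of this section, assume (c). Applying a common increasing affine map to all payoffs and utilities preserves every assertion of the theorem. We may therefore assume
$$C_S\subseteq[\delta,1/n]^S\quad\text{for all }S$$
for some $\delta>0$. Then every $(\mu,a)\in K$ satisfies
$$a_i\ge\delta\mu_i,\qquad v_\mu(S)\le\max_{i\in S}\mu_i.\tag{3}$$
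Number the players $1,\dots,n$.

### 3.2 Commodities

There is one unit of each commodity, held initially by its *owner*. Each commodity also has a set of *users*, the players whose utilities may depend on it.

| Commodity | Indices | Owner | Users |
|---|---|---|---|
| labour $L(j,A)$ | $j\in N$, $\emptyset\ne A\subseteq N$ | $j$ | $A$ |
| deposit $D(S,h,k)$ | $S\subseteq N$, distinct $h,k\in S$ | $k$ | $\{h,k\}$ |
| reward $R(S,h,k)$ | $S\subseteq N$, distinct $h,k\in S$ | $h$ | $\{h,k\}$ |

The pairs $(h,k)$ are ordered. This defines the endowments $\omega^i$, and
$$m=n(2^n-1)+2n(n-1)2^{n-2}=n(n+1)2^{n-1}-n.$$

### 3.3 Prices

Fix $\rho=(\mu,a)\in K$. We define a price vector $p=p^\rho\ge0$.

Let $p_{L(j,A)}$ be the length of the set
$$\bigl\{s\in[0,a_j):\ \{i\in N:\mu_i>s\}=A\bigr\}.$$
For every coalition $T$ this gives
$$\sum_{A:\,A\cap T\ne\emptyset}p_{L(j,A)}=\min\Bigl(a_j,\ \max_{i\in T}\mu_i\Bigr).\tag{4}$$
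In particular, the labour owned by $j$ is worth at most $a_j$.

For $k\in S$ put
$$r^S_k=\sum_{j\in S}\ \sum_{\substack{A:\ A\cap S\ne\emptyset\\ \min(A\cap S)=k}}p_{L(j,A)}.$$
By (4) with $T=\{k\}$, we have $r^S_k\le n\mu_k$. By (4) with $T=S$,
$$\sum_{k\in S}r^S_k=\sum_{j\in S}\min\Bigl(a_j,\max_{i\in S}\mu_i\Bigr)\ \ge\ v_\mu(S).\tag{5}$$
To check the inequality, note that all terms are nonnegative. If one of them equals $\max_{i\in S}\mu_i$, use (3). Otherwise the sum is $a(S)$, which is at least $v_\mu(S)$.

Let $h(S)$ be the first member of $S$ with the largest weight $\mu_i$. Put
$$p_{D(S,h,k)}=r^S_k,\qquad p_{R(S,h,k)}=\mu_k\qquad\text{if }h=h(S).$$
If $h\ne h(S)$, both prices are zero.

These prices satisfy
$$0\le p_g\le n\mu_i\quad\text{whenever $i$ uses commodity }g.\tag{6}$$
For labour this follows from (4) with $T=\{i\}$. For deposits and rewards it follows from $r^S_k\le n\mu_k$ and $\mu_k\le\mu_{h(S)}$.

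### 3.4 Utilities

For $y\in\mathbb R^m_+$ define
$$B_i^\rho(y)=a_i-p^\rho\cdot\omega^i+\sum_{g\text{ used by }i}p^\rho_g\,y_g,\qquad 
u_i(y)=\inf_{\rho=(\mu,a)\in K}\frac{B_i^\rho(y)}{\mu_i}.$$

The labour owned by $i$ is worth at most $a_i$, and $i$ uses every other commodity that $i$ owns. So (6) shows that the affine function $B_i^\rho/\mu_i$ has constant term at least $-mn$ and coefficients in $[0,n]$. These bounds do not depend on $\rho$. Hence $u_i$ is finite, concave, nondecreasing and Lipschitz on $\mathbb R^m_+$.

Since prices are nonnegative,
$$\mu_iu_i(y)\le a_i+p^\rho\cdot(y-\omega^i)\qquad(\rho\in K,\ y\ge0).\tag{7}$$
Let $W$ be the game of this market.

### 3.5 The inclusion $W(S)\subseteq V(S)$

Summing (7) over an $S$-allocation gives $\sum_{i\in S}\mu_iu_i(y^i)\le a(S)$ for every $(\mu,a)\in K$. Lemma 4 now gives the inclusion.

### 3.6 The inclusion $V(S)\subseteq W(S)$

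It suffices to attain each $x\in C_S$. Starting from the endowments, make the following transfers.

1. For each $j\in S$ and each $A$ meeting $S$, assign the unit of $L(j,A)$ to player $\min(A\cap S)$.
2. For each ordered pair $(h,k)$ of distinct members of $S$, player $k$ gives $h$ the unit of $D(S,h,k)$. In return, $h$ gives $k$ the amount $x_k\in[0,1]$ of $R(S,h,k)$.

Nothing else moves. The result is an $S$-allocation $(y^i)$ that does not depend on $\rho$.

Fix any $\rho\in K$. Let $t_i$ be the value, at prices $p^\rho$, of what $i$ receives in step 2 minus the value of what $i$ gives in step 2.

Player $i$ uses all the labour assigned to $i$ in step 1, and it is worth $r_i^S$. The labour originally owned by $i$ is worth at most $a_i$. Every deposit or reward held by $i$, before or after the transfers, is used by $i$. Therefore
$$B_i^\rho(y^i)\ge r_i^S+t_i.$$

Write $h=h(S)$. In step 2, only the pairs whose first entry is $h$ have nonzero prices. For $k\in S\setminus\{h\}$ we get $t_k=\mu_kx_k-r_k^S$, and so $B_k^\rho(y^k)\ge\mu_kx_k$. For $h$ itself, (5) gives
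$$B_h^\rho(y^h)\ \ge\ r_h^S+\sum_{k\in S\setminus\{h\}}(r_k^S-\mu_kx_k)\ \ge\ v_\mu(S)-\sum_{k\in S\setminus\{h\}}\mu_kx_k\ \ge\ \mu_hx_h.$$

Since $\rho$ was arbitrary, $u_i(y^i)\ge x_i$ for all $i\in S$. Thus $W=V$. This proves (c)⇒(a), and with it the conjecture.

### 3.7 Competitive payoffs

Let $x$ lie in the inner core, with weights $\mu$. Put $a_i=\mu_ix_i$, so that $\rho=(\mu,a)\in K$. Choose an $N$-allocation with $u_i(y^i)\ge x_i$ for all $i$. By (7), each number $p^\rho\cdot(y^i-\omega^i)$ is nonnegative. These numbers sum to zero, so they all vanish. By (7) again, no bundle that $i$ can afford at prices $p^\rho$ has utility above $x_i$. Hence $x$ is a competitive payoff.

Conversely, let $x$ be a competitive payoff with prices $P$. By (3) and (4), each function $B_i^\rho/\mu_i$ has slope at least $\min(a_i,\mu_i)/\mu_i\ge\delta$ in the direction $\omega^i$. Thus $u_i(t\omega^i)\to\infty$ as $t\to\infty$. It follows that $P\cdot\omega^i>0$, since otherwise every $t\omega^i$ with $t\ge1$ would be affordable.

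The zero bundle therefore satisfies the budget constraint strictly. By the Kuhn–Tucker theorem there is $\theta_i\ge0$ with
$$u_i(y)\le x_i+\theta_iP\cdot(y-\omega^i)\qquad\text{for all }y\ge0.$$
Since $u_i$ is unbounded above, $\theta_i>0$. Put $\mu_i=1/\theta_i$. Multiplying by $\mu_i$ and summing over any $S$-allocation gives $v_\mu(S)\le\sum_{i\in S}\mu_ix_i$. Also $x\in V(N)$, so $x$ lies in the inner core. ∎

## 4. Supporting prices in an arbitrary market

Both lower bounds use the following form of Lagrange duality. Utilities need not be monotone. We discard commodities in zero total supply.

**Lemma 5.** Let $W$ be the game of an exchange market, and let $\mu\in\mathbb R^N_+$ have at least two zero coordinates. There are $p\in\mathbb R^m_+$ and $a\in\mathbb R^N$ with the following properties.

1. $a(N)=\max_{x\in W(N)}\mu\cdot x$.
2. The *regret* $\sigma_i(y)=a_i+p\cdot(y-\omega^i)-\mu_iu_i(y)$ is nonnegative on $[0,\Omega]$.
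3. If $\mu_i=0$, then $a_i=p\cdot\omega^i$ and $\sigma_i(y)=p\cdot y$.

Moreover, every $S$-allocation satisfies
$$\sum_{i\in S}\sigma_i(y^i)=a(S)-\sum_{i\in S}\mu_iu_i(y^i).\tag{8}$$

*Proof.* The function
$$F(z)=\max\Bigl\{\sum_i\mu_iu_i(y^i):\ y^i\in[0,\Omega],\ \sum_iy^i=z\Bigr\}$$
is finite and concave on $[0,n\Omega]$. Let $p$ be a supergradient at the interior point $\Omega$, and put
$$a_i=\max_{y\in[0,\Omega]}\bigl[\mu_iu_i(y)-p\cdot(y-\omega^i)\bigr].$$
Then $a(N)=\max_z[F(z)-p\cdot(z-\Omega)]=F(\Omega)$, which is property 1. Property 2 and identity (8) follow from the definitions.

In an $N$-allocation attaining $F(\Omega)$, all regrets vanish. So each player of weight zero minimizes $p\cdot y$ over the box. If some $p_g$ were negative, two such players would each hold the entire supply of $g$, which is impossible. Hence $p\ge0$, and property 3 follows. ∎

## 5. Proof of Theorem 2

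Let $q=\lfloor(n-1)/3\rfloor\ge2$. Single out a player $o$, and partition the others into groups $G_1,\dots,G_q$, each of size at least three. Define
$$C_S=\begin{cases}\operatorname{conv}\{0,\chi_{G_1\cap S},\dots,\chi_{G_q\cap S}\},&o\in S,\\ \{0\},&o\notin S.\end{cases}$$
One can think of $o$ as a teacher who divides one unit of time among $q$ classes.

This game is totally balanced. In (1), only coalitions containing $o$ contribute nonzero generators. Their weights sum to at most one, and $C_S\subseteq C_M$ for $S\subseteq M$.

Consider a market whose game $W$ is as in the theorem. Put $S_t=\{o\}\cup G_t$. For each $t$, fix an $S_t$-allocation $Y_t$ that gives every member of $G_t$ utility at least $1-\varepsilon$.

A *transversal* is a set $\tau=\{\tau_1,\dots,\tau_q\}$ with $\tau_t\in G_t$.

**Claim.** For each transversal $\tau$ there is a commodity $g$ such that, for every $t$, player $\tau_t$ holds in $Y_t$ strictly more than half of the stock of $g$ owned by $S_t$.

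Such a commodity determines $\tau$. There are at least $3^q$ transversals, so the claim implies the theorem.

*Proof of the claim.* Apply Lemma 5 with $\mu=\chi_\tau$. Since $v_\mu(N)=1$,
$$a(N)\le1+q\varepsilon.$$
For $i\in\tau$ we have $a_i\ge u_i(\omega^i)\ge-\varepsilon$. For $i\notin\tau$ we have $a_i=p\cdot\omega^i\ge0$. These bounds give the right-hand inequality below, and (8) applied to $Y_t$ gives the left-hand one:
$$1-\varepsilon\le a(S_t)\le1+(2q-1)\varepsilon.\tag{9}$$
Since $\sum_ta(S_t)=a(N)+(q-1)a_o$, we obtain
$$p\cdot\omega^o=a_o\ge1-\frac{2q}{q-1}\varepsilon\ge1-4\varepsilon.$$

Let $b^t$ be the total bundle held in $Y_t$ by the players in $S_t\setminus\{\tau_t\}$. They all have weight zero, so their total regret is $p\cdot b^t$. By (8) and (9), $p\cdot b^t\le2q\varepsilon$. Therefore
$$p\cdot\Bigl(\omega^o-2\sum_tb^t\Bigr)\ge1-(4+4q^2)\varepsilon>0,$$
where we used $n^2\ge(3q+1)^2>4+4q^2$.

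As $p\ge0$, some commodity $g$ satisfies $\omega^o_g>2\sum_tb^t_g$. For each $t$, coalition $S_t$ owns at least $\omega^o_g$ of this commodity, while its members other than $\tau_t$ together hold less than $\omega^o_g/2$ in $Y_t$. This proves the claim. ∎

## 6. Proof of Theorem 3

### Upper bound

Let $U=C-\mathbb R^N_+$ with $C$ nonempty, compact and convex. Let $\Delta$ be the simplex of probability vectors on $N$, and put $v(\mu)=\max_{x\in C}\mu\cdot x$. Choose $b>0$ such that $|x_i-x_j|\le b$ for all $x\in C$ and all $i,j$.

Take one unit of a commodity $ij$ for each unordered pair of players, and define
$$u_i(y)=\min_{\mu\in\Delta}\Bigl[v(\mu)+b\sum_{j\ne i}\mu_j(2y_{ij}-1)\Bigr].$$
These utilities are concave, nondecreasing and Lipschitz.

For any $N$-allocation and any $\mu\in\Delta$,
$$\sum_i\mu_iu_i(y^i)\le v(\mu)+2b\sum_{i<j}\mu_i\mu_j\,(y^i_{ij}+y^j_{ij}-1)\le v(\mu).$$
By separation, $W(N)\subseteq U$.

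Conversely, given $x\in C$, give player $i$ the amount $\frac12+\frac{x_i-x_j}{2b}$ of commodity $ij$, for each $j\ne i$. This is an $N$-allocation, and
$$u_i(y^i)=x_i+\min_{\mu\in\Delta}\,[v(\mu)-\mu\cdot x]\ge x_i.$$
Hence $W(N)=U$.

### Lower bound

Partition $N$ into parts $N_1,N_2,N_3$ of sizes as equal as possible. Let $E$ be the set of unordered pairs whose members lie in different parts, so $|E|=\lfloor n^2/3\rfloor$. Put
$$U=\{x\in\mathbb R^N:\ x_i\le1\text{ for all }i,\quad x_i+x_j\le0\text{ for all }\{i,j\}\in E\}.$$
Raising every coordinate below $-1$ to $-1$ keeps a point in $U$. Thus $U=(U\cap[-1,1]^N)-\mathbb R^N_+$, so $U$ has the required form.

Suppose a market with $m$ commodities has $W(N)=U$. The set $U$ contains $x^0=0$ and the points $x^t=2\chi_{N_t}-\chi_N$ for $t=1,2,3$. For $t=0,\dots,3$, fix an $N$-allocation $(y^{t,i})_i$ attaining $x^t$. Let $H_t(g)$ be the set of players who hold a positive amount of commodity $g$ in it.

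Consider an ordered pair $(i,j)$ with $\{i,j\}\in E$, and let $N_t$ be the part containing $i$. Apply Lemma 5 with $\mu=\chi_{\{i,j\}}$, which is allowed because $n\ge4$. Then $a(N)=0$.

Allocations $0$ and $t$ both attain this maximum. So all their regrets vanish, and the utility of $j$ is exactly $0$ in the first and exactly $-1$ in the second. Comparing the two regrets of $j$ gives
$$p\cdot(y^{0,j}-y^{t,j})=1.$$
Choose a commodity $g=g(i,j)$ with $p_g>0$ and $y^{0,j}_g>y^{t,j}_g$. By property 3 of Lemma 5, only $i$ and $j$ can hold $g$ in these two allocations. What $j$ loses is therefore gained by $i$, and
$$j\in H_0(g)\subseteq\{i,j\},\qquad i\in H_t(g)\subseteq\{i,j\}.\tag{10}$$

We show that each commodity $g$ is chosen for at most two ordered pairs.

- If $|H_0(g)|=2$, then (10) determines the unordered pair $\{i,j\}$.
- If $|H_0(g)|=1$, then (10) determines $j$. There are two choices for the part $N_t$ not containing $j$. For each choice, $i$ must be the unique element of $H_t(g)\setminus\{j\}$.

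There are $2|E|$ ordered pairs, so $m\ge|E|=\lfloor n^2/3\rfloor$. ∎

## 7. What remains open

Theorems 2 and 3 give orders of growth but not sharp constants. The exponential growth rate of the number of commodities needed for games lies between $3^{1/3}$ and $2$. The ratio $c(n)/n^2$ lies asymptotically between $1/3$ and $1/2$. We do not determine either value.
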